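\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsthm,amssymb,amsmath,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator{\tr}{tr}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Large holes in high-dimensional point sets\\ of linear size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H_d(k)$ be the least $n$ such that every set of at least $n$ points in general position in $\RR^d$ contains a \emph{$k$-hole}, that is, the vertex set of an empty convex polytope with $k$ vertices.
These numbers were determined for $k\le 3d/2+1$ by Bisztriczky, Harborth, and Soltan (1994, 1995). Already for $k=2d+1$, the upper bound obtained by the method of Valtr (1992) is superpolynomial in $d$.

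We determine the order of magnitude of $H_d(k)$ in the whole range $k=O(d)$.
For every $C$ there is $C'$ such that, in all sufficiently high dimensions $d$, any $C'd$ points in general position in $\RR^d$ contain a hole with at least $Cd$ vertices.
It follows that disjoint holes of this size cover a fraction of every large point set that is independent of the dimension.
\end{abstract}

\section{Introduction}

Let $d\ge 2$ be an integer. A finite set $S\subseteq\RR^d$ is in \emph{general position} if any at most $d+1$ of its points are affinely independent.
A subset $T$ of $S$ is in \emph{convex position} if each of its points is a vertex of $\conv(T)$.
If, in addition, the interior of $\conv(T)$ is disjoint from $S$, then $T$ is a \emph{hole} in $S$. A hole with $k$ points is a \emph{$k$-hole}. Every subset of a hole is a hole.

For $k\ge d+1$, we write $H_d(k)$ for the least $n$ such that every set of at least $n$ points in general position in $\RR^d$ contains a $k$-hole. We put $H_d(k)=\infty$ if there is no such $n$.
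The planar numbers go back to a question of Erd\H{o}s~\cite{Erdos} and are now all known.
Harborth~\cite{Harborth} proved $H_2(5)=10$ and Horton~\cite{Horton} proved $H_2(7)=\infty$.
Gerken~\cite{Gerken} and Nicol\'as~\cite{Nicolas} showed that $H_2(6)$ is finite, and Heule and Scheucher~\cite{HeuleScheucher} found its value $30$.

Much less is known about the problem of estimating $H_d(k)$ in higher dimensions; see~\cite{MorrisSoltan,Scheucher}.
By results of Bisztriczky and Soltan~\cite{BisztriczkySoltan} and Bisztriczky and Harborth~\cite{BisztriczkyHarborth},
\begin{equation}\label{eq-small}
H_d(k)=2k-d-1\qquad\text{for } d+1\le k\le \lfloor 3d/2\rfloor+1 .
\end{equation}
Scheucher~\cite{Scheucher} bounded a few further values in dimensions $3$, $4$, and $5$ with the help of a computer.
Valtr~\cite{Valtr} proved
\begin{equation}\label{eq-valtr}
H_d(2d+1)\le ES_d(4d+1),
\end{equation}
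where $ES_d(k)$ is the least $n$ such that any $n$ points in general position in $\RR^d$ include $k$ points in convex position.
Pohoata and Zakharov~\cite{PohoataZakharov} showed that $ES_d(k)\le 2^{o(k)}$ for $d\ge3$, and Shao~\cite{Shao} recently improved this to $2^{O(k^{32/33}\log k)}$.
With these estimates, \eqref{eq-valtr} gives $H_d(2d+1)\le 2^{O(d^{32/33}\log d)}$.

In the other direction, Bukh, Chao, and Holzman~\cite{BCH} improved a construction of Valtr and showed that $H_d(k)=\infty$ for some $k=O(4^dd\log d)$.
They raised the problem of finding holes with more than $2d+1$ vertices.
They also considered the minimum number $f_{d,k}(n)$ of $k$-holes among $n$ points in general position in $\RR^d$, and obtained $f_{d,d+j}(n)=\Omega(n^{d-j+2})$ for $5\le j\le d+1$.
Random point sets show that $f_{d,k}(n)=O(n^d)$ for fixed $d$ and $k$~\cite{BSVislands}.

In this paper, we show that the linear growth in~\eqref{eq-small} persists for all $k=O(d)$.

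\section{Our Results}

Our main result is the following bound.

\begin{theorem}\label{thm:main}
For every $C\ge1$, there are constants $C'=C'(C)$ and $d_0=d_0(C)$ such that, for every $d\ge d_0$, every set of at least $C'd$ points in general position in $\RR^d$ contains a hole with at least $Cd$ points.
\end{theorem}

Since $H_d(k)\ge k$, the theorem is tight up to the value of $C'$: we have $H_d(k)=\Theta(d)$ as $d\to\infty$ whenever $d<k=O(d)$.
For $k=2d+1$, it replaces the superpolynomial bound from~\eqref{eq-valtr} by a linear one.
For $k>2d+1$ and large $d$, we are not aware of any published upper bound on $H_d(k)$.

Because the number of points is linear, the holes take up a proportion of the point set that does not deteriorate with the dimension.

\begin{corollary}\label{cor:packing}
For every $C\ge1$, there is $\alpha=\alpha(C)>0$ such that, for $d\ge d_0$ and $n\ge C'd$, every set of $n$ points in general position in $\RR^d$ contains holes with pairwise disjoint convex hulls, each with at least $Cd$ points, that together cover at least $\alpha n$ points.
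\end{corollary}

The theorem also determines the exponent of $f_{d,k}(n)$ asymptotically in the same range.

\begin{corollary}\label{cor:counting}
Let $C\ge1$ and $\varepsilon\in(0,1)$. If $d$ is sufficiently large and $d+1\le k\le Cd$, then $f_{d,k}(n)=\Omega(n^{(1-\varepsilon)d})$ as $n\to\infty$.
\end{corollary}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:main} and both corollaries in Section~\ref{sec:cor}.
The main tools are a regularized form of Forster's transform~\cite{Forster}, the barrier method of Batson, Spielman, and Srivastava~\cite{BSS}, and a fingerprint argument in the spirit of the container method~\cite{BMS,SaxtonThomason}.

\paragraph{Open problems}
Our constant $C'$ is of tower type in $C$, and we do not believe that this is the truth.

\begin{problem}
Can $C'$ in Theorem~\ref{thm:main} be taken polynomial in $C$? Is $H_d(d^2)$ bounded by a polynomial in $d$ for large $d$?
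\end{problem}

We would also like to know whether the exponent $(1-\varepsilon)d$ in Corollary~\ref{cor:counting} can be replaced by~$d$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We begin with an outline.
After a normalization, the points become unit vectors that are spread evenly over all directions.
If many of them are almost orthogonal, then a large hole is found directly.
Otherwise there are $\Theta(d)$ well-spread spherical caps with many points each. We call their centers \emph{anchors}.

We then choose \emph{groups} of points, each inside one cap, and pass hyperplanes through each group that leave almost all points of the other groups on one side.
The span of a group of size $K$ is close to only $O(K)$ anchors. We can therefore afford about $d/K$ groups of size $K$, which gives $cd$ points for an absolute constant $c>0$.
To get $Cd$ points, we repeat this in many rounds with rapidly decreasing $K$.
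A later group rarely interferes with the earlier ones, because it is small and they are few.
An earlier group does interfere with the caps reserved for later rounds, so we let its hyperplanes delete points from these caps in advance.
We have little control over which points survive, and the fingerprint argument shows that every dense set of survivors still contains a usable group.
The result is a large set in convex position with $O(d)$ points inside.

Our first lemma removes these last points. Cutting along a hyperplane through interior points is also the idea behind~\eqref{eq-valtr}.

\begin{lemma}\label{lem-clean}
Let $S\subseteq\RR^d$ be in general position and let $T\subseteq S$ be in convex position with $z$ points of $S$ in the interior of $\conv(T)$.
Then $S$ has a hole with at least $\frac{d\,|T|}{4(z+d)}$ points.
\end{lemma}
\begin{proof}
While there are more than $d$ interior points, bisect both $T$ and the set of interior points by the ham sandwich theorem, and keep the part of $T$ in one closed halfspace.
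This keeps at least half of $T$ and at most half of the interior points.
The number $q$ of such steps satisfies $2^q\le 2(z+d)/d$.
Finally, take a hyperplane through the remaining interior points and keep the part of $T$ in a closed halfspace containing at least half of it.
\end{proof}

From now on, let $D=d+1$. We replace each point $p$ by the vector $(p,1)\in\RR^D$, so that any $D$ vectors of $S$ are linearly independent.
Convex hulls correspond to positive cones. Hence convex position and interior points are preserved by invertible linear maps and by multiplying individual vectors by positive numbers.

We write $A\preceq B$ if $B-A$ is positive semidefinite.
For $G\subseteq S$, let $P_G$ be the orthogonal projection onto $\lin(G)$ and let $P_G^\perp=I-P_G$.
For $0\preceq A\preceq I$, we put
\[
\Delta_A(x)=\ip{(I-A)x}{x}\ge|(I-A)x|^2 .
\]

The matrix in the next lemma is known in statistics as the regularized Tyler estimator~\cite{OllilaTyler,SunBabuPalomar}.
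We include a proof, since we need a weighted version together with its monotonicity.

\begin{lemma}\label{lem-frame}
To every $G\subseteq S$ and $w\colon S\to[0,1/2]$ with $|G|+2w(S)\le D$ one can assign a matrix $A=A(G,w)$ with $0\preceq A\preceq P_G^\perp$ and kernel $\lin(G)$ so that the following holds.
\begin{enumerate}[(a)]
\item The unit vectors $v_t=A^{1/2}t/|A^{1/2}t|$ satisfy $\sum_{t\in S\setminus G}w(t)v_tv_t^T=P_G^\perp-A$. In particular, this sum is at most $I$, and $\tr(P_G^\perp-A)\le w(S)$.
\item If $(G',w')$ is another such pair with $G\subseteq G'$ and $w\le w'$ outside $G'$, then $A(G,w)\succeq A(G',w')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H=\lin(G)^\perp$, $h=\dim H$, and $\bar t=P_G^\perp t$. All sums below are over $t\in S\setminus G$ with $w(t)>0$. Any $h$ of the vectors $\bar t$ are linearly independent.
For positive definite $A$ on $H$, consider
\[
\Psi(A)=\tr A-\log\det A+\sum_t w(t)\log\ip{A\bar t}{\bar t}.
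\]
By compactness, there is $c>0$ such that, for $1\le i\le h$, every $(h-i)$-dimensional subspace of $H$ is within distance $c$ of at most $h-i$ vectors $\bar t$.
Thus, if $\alpha_1\ge\dots\ge\alpha_h$ are the eigenvalues of $A$, the vectors with $\ip{A\bar t}{\bar t}<c^2\alpha_i$ have total weight at most $(h-i)/2$.
Write $\sum_tw(t)=\lambda_1+\dots+\lambda_h$ with $\lambda_i\in[0,1/2]$, making $\lambda_h,\lambda_{h-1},\dots$ as large as possible in this order.
Summation by parts gives $\Psi(A)\ge\sum_i(\alpha_i-(1-\lambda_i)\log\alpha_i)-c'$ with $c'$ independent of $A$.
So $\Psi$ has a minimizer $A_*$, and it satisfies
\begin{equation}\label{eq-fixed}
A^{-1}=I+\sum_t\frac{w(t)\,\bar t\,\bar t^{\,T}}{\ip{A\bar t}{\bar t}}\qquad\text{on }H.
\end{equation}
We extend $A_*$ by zero on $\lin(G)$.

For a positive semidefinite $A$ on $\RR^D$, define $\Phi_{G,w}(A)$ by
\[
\ip{\Phi_{G,w}(A)x}{x}=\min\Big\{\Big|x-y-\sum_tc_tt\Big|^2+\sum_t\frac{c_t^2\ip{At}{t}}{w(t)}\colon y\in\lin(G),\ c_t\in\RR\Big\}.
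\]
If all $\ip{At}{t}$ are positive, then $\Phi_{G,w}(A)$ vanishes on $\lin(G)$ and equals the inverse of $I+\sum_tw(t)\bar t\,\bar t^{\,T}/\ip{At}{t}$ on $H$. Hence $A_*\preceq I$ is a fixed point.
The map $\Phi_{G,w}$ is monotone and $\Phi_{G,w}(I)\preceq P_G^\perp$. Its iterates starting from $I$ therefore decrease and stay above $A_*$.
Let $A(G,w)$ be their limit. It has kernel $\lin(G)$ and satisfies~\eqref{eq-fixed}. Multiplying~\eqref{eq-fixed} by $A^{1/2}$ from both sides gives~(a).

In~(b), we have $\Phi_{G,w}(A)\succeq\Phi_{G',w'}(A)$ for every $A$, as the terms with $t\in G'$ can be absorbed into $y$. Induction on the iterates finishes the proof.
\end{proof}

The following lemma is the fingerprint argument. Its proof uses a barrier as in~\cite{BSS}.

\begin{lemma}\label{lem-barrier}
Let $k$ be a positive integer and let $(v_t)_{t\in Q}$ be unit vectors with $\sum_{t\in Q}v_tv_t^T\preceq\frac{|Q|}{6k}I$.
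There is a family of fewer than $\binom{|Q|+k}{k}$ subsets of $Q$, each of size at most $|Q|/2$, with the following property.
If $B\subseteq Q$ is contained in no member of the family, then there are $t_1,\dots,t_k\in B$, not necessarily distinct, with $\sum_{i}v_{t_i}v_{t_i}^T\preceq5I$.
\end{lemma}
\begin{proof}
Let $\Psi_u(L)=\tr L(uI-L)^{-1}$.
For a multiset $X$ of $i\le k$ elements of $Q$, put $L=\sum_{t\in X}v_tv_t^T$ and $u=4+i/k$. Call $X$ \emph{admissible} if $L\prec uI$ and $\Psi_u(L)\le i$. The empty multiset is admissible.
For an admissible $X$ with $i<k$, let $u'=u+1/k$, $R=(u'I-L)^{-1}$, and
\[
Q_X=\{t\in Q\colon \ip{LRv_t}{v_t}>1\ \text{ or }\ \ip{LR^2v_t}{v_t}>\tr(LR^2)/(2k)\}.
\]
Since $\tr(LR)\le k$, Markov's inequality gives $|Q_X|\le(\frac16+\frac13)|Q|$. The sets $Q_X$ form our family.

It suffices to show that adding any $t\notin Q_X$ to $X$ preserves admissibility. Let $v=v_t$.
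From $u'R=I+LR$ we get $\ip{Rv}{v}\le1/2$, so $L+vv^T\prec u'I$. By the Sherman--Morrison formula,
\[
\Psi_{u'}(L+vv^T)-\Psi_{u'}(L)=\frac{u'\ip{R^2v}{v}}{1-\ip{Rv}{v}}=\frac{\ip{Rv}{v}+\ip{LR^2v}{v}}{1-\ip{Rv}{v}}\le1+\frac{\tr(LR^2)}{k}.
\]
Comparing eigenvalues, we see that $\Psi_u(L)-\Psi_{u'}(L)\ge\tr(LR^2)/k$. Hence $\Psi_{u'}(L+vv^T)\le i+1$.
\end{proof}

We combine this with the restricted invertibility theorem of Bourgain and Tzafriri~\cite{BourgainTzafriri}, in the form proved by Spielman and Srivastava.

\begin{lemma}[\cite{SpielmanSrivastava}]\label{lem-invert}
Any $k$ unit vectors $v_1,\dots,v_k$ with $\sum_iv_iv_i^T\preceq5I$ include $\lfloor k/20\rfloor$ vectors whose Gram matrix has all eigenvalues at least $1/4$.
\end{lemma}

Our last auxiliary result deals with almost orthogonal vectors.
Its final step, taking an innermost point from each of several separated caps, was used for random point sets by Balko, Scheucher, and Valtr~\cite{BSVtight}.

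\begin{lemma}\label{lem-orth}
There are absolute constants $\beta,c_0\in(0,1)$ such that the following holds.
Let $X\subseteq\RR^D$ be a finite set of vectors of norm at least $1/15$. Let $J_0\subseteq X$ consist of vectors of norm at most $1$ with $|\ip{x}{x'}|\le\beta$ for all distinct $x,x'\in J_0$.
Then there is $T\subseteq X$ in convex position with $X\cap\conv(T)=T$ and $|T|\ge c_0|J_0|$.
\end{lemma}
\begin{proof}
Let $\zeta=1/22500$, $\beta=2^{-1/\zeta}\zeta$, and $\beta_i=2^i\beta$.
Suppose that $J_i\subseteq X$ is a nonempty set with squared norms at most $r=1-i\zeta$ and pairwise inner products at most $\beta_i$ in absolute value.
Then $r\ge1/225=100\zeta$, so $i<1/\zeta$ and $2\beta_i\le\zeta$.

Start with $J=J_i$ and $J_{i+1}=\emptyset$.
While $|J|\ge|J_i|/2$ and some $y\in X\cap\conv(J)$ has $|y|^2\le r-\zeta$, write $y=\sum_{x\in J}\lambda_xx$ as a convex combination, add $y$ to $J_{i+1}$, and delete from $J$ the at most $1/\beta_i$ vectors with $\lambda_x\ge\beta_i$.
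If $y'=\sum\lambda'_xx$ is added after $y$, then $|\ip{y}{y'}|\le\sum_x\lambda_x\lambda'_x+\beta_i\le\beta_{i+1}$. In particular, $y'\neq y$.
If the process stops with $|J|<|J_i|/2$, then $|J_{i+1}|\ge\beta|J_i|/2$ and we continue with $i+1$.

We thus reach some $i<1/\zeta$ and $J\subseteq J_i$ with $|J|\ge c_0|J_0|$ such that all $y\in X\cap\conv(J)$ have $|y|^2>r-\zeta$.
If such a $y$ is the convex combination $\sum\lambda_xx$, then $r-\zeta<r\max_x\lambda_x+\zeta$, so $\lambda_x>0.98$ for some $x\in J$.
Consequently, $\ip{y}{x}>0.9r$, and $\ip{y}{x'}<0.1r$ for all other $x'\in J$.
This partitions $X\cap\conv(J)$ into $|J|$ nonempty classes such that every transversal is in convex position.
Choose a transversal $T$ minimizing $|X\cap\conv(T)|$.
If some $y\in X\setminus T$ were in $\conv(T)$, then using $y$ as the representative of its class would decrease this number.
\end{proof}

We now turn to the proof of Theorem~\ref{thm:main} itself.

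\paragraph{Parameters}
Let $\theta=\beta^2/144$ and $\eta=\theta/1000$. These are absolute constants.
Fix the number of rounds $m$, which will be a large multiple of $C$.
Starting from $\varepsilon_1=1$ and $\rho_1=1/2$, we define, for $i=1,\dots,m$,
\begin{gather*}
R_i=100\lceil\log_2(2/\varepsilon_i)\rceil,\qquad \kappa_{i,R_i}=\frac{\varepsilon_i}{2},\qquad \kappa_{i,r-1}=\Big(\frac{\rho_i\kappa_{i,r}}{2R_i}\Big)^2\quad(2\le r\le R_i),\\
\kappa_i=\kappa_{i,1},\qquad n_i=\lceil10m/\kappa_i\rceil,\qquad \sigma_i=2^{-n_i}\rho_i\kappa_i,\qquad \pi_i=2^{-n_i^2},\\
\omega_i=\Big(\frac{4000\,m\,n_i^2}{\pi_i^2}\Big)^2,\qquad \varepsilon_{i+1}=\frac{\sigma_i\pi_i}{2},\qquad \rho_{i+1}=\frac{\theta\sigma_i^2}{10\,\omega_i}.
\end{gather*}
Note that $\sigma_{i+1}\le\sigma_i\le\varepsilon_i$ and $\rho_{i+1}\le\rho_i/2$.

Let $s$ be a large integer such that $s^{1.1}$, all $\sigma_is$, and all $\kappa_{i,r}s/120$ are integers, and assume $D\ge s^2$.
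The symbols $O(\cdot)$ and $o(\cdot)$ refer to $s\to\infty$. They may depend on $m$, but not on $D$ or $S$.
We set $M=s^{1.1}D$ and show that every set of at least $M$ points has a hole with at least $c\,m\,d$ points, where $c>0$ is an absolute constant. This implies the theorem.

By passing to the points in a suitable halfspace, we may assume $|S|=M$.
We apply Lemma~\ref{lem-frame} with $G=\emptyset$ and $w\equiv D/(2M)$ and replace each $t$ by $v_t$. Now $S$ consists of unit vectors and
\begin{equation}\label{eq-iso}
\sum_{t\in S}tt^T\preceq2s^{1.1}I .
\end{equation}

\paragraph{Many almost orthogonal vectors}
Suppose that $S$ has a subset $J$ of size at least $s^{0.05}D$ with $|\ip{t}{t'}|\le\beta$ for all distinct $t,t'\in J$.
Let $g$ be a standard Gaussian vector and let $\tau=0.2\sqrt{\ln s}$.
Let $z_1$ count the $t\in J$ with $\tau\le\ip{g}{t}\le15\tau$, and let $z_2$ count the $t\in S$ with $\ip gt>15\tau$.
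Then $\EE z_1\ge s^{0.02}D$ and $\EE z_2\le Ms^{-4.5}\le D$, so we can fix $g$ with $z_1\ge\frac12s^{0.02}(z_2+D)$.

Apply Lemma~\ref{lem-orth} to the set $X=\{\tau t/\ip gt\colon t\in S,\ 0<\ip gt\le15\tau\}$, which lies in an affine hyperplane avoiding the origin.
We obtain at least $c_0z_1$ points of $S$ in convex position with at most $z_2$ interior points.
Lemma~\ref{lem-clean} gives a hole with at least $c_0s^{0.02}d/8\ge md$ points.
We therefore assume that there is no such $J$.

\paragraph{Anchors and caps}
With positive probability, a standard Gaussian vector $e$ satisfies $\ip et\ge1$ for at least $M/10$ vectors $t\in S$ and $\ip et>\ln s$ for at most $D$ of them.
Fix a generic such $e$ and let $S_0=\{t\in S\colon1\le\ip et\le\ln s\}$, so that $|S_0|\ge M/20$.

Call $t\in S_0$ \emph{heavy} if $|\ip t{t'}|>\beta$ for at least $2s$ vectors $t'\in S_0$.
At most $2s^{1.05}D\le M/40$ vectors of $S_0$ are not heavy, as otherwise we could construct $J$ greedily.
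So at least $M/40$ vectors are heavy. By~\eqref{eq-iso}, Lemma~\ref{lem-barrier} applies with $B=Q$ the set of heavy vectors and with $k=N:=\lfloor D/480\rfloor$.
After changing signs, we obtain unit vectors $a_1,\dots,a_N$, the \emph{anchors}, such that
\begin{equation}\label{eq-anchors}
\sum_{j=1}^Na_ja_j^T\preceq5I
\end{equation}
and, for every $j$, at least $s$ vectors $t\in S_0$ have $\ip{a_j}t>\beta$.

Let $\gamma=s^{-0.15}$. By~\eqref{eq-anchors}, only $O(M)$ pairs $(j,t)$ have $\ip{a_j}t\ge\beta/4$. We can thus fix $b\in[\beta/2,\beta]$ with
\begin{equation}\label{eq-rim}
|\{(j,t)\colon b-4\gamma\le\ip{a_j}t<b\}|=O(\gamma M).
\end{equation}
The \emph{cap} of $j$ is $\{t\in S_0\colon\ip{a_j}t\ge b\}$. Every vector lies in at most $20/\beta^2$ caps.
The \emph{priority} of a vector $t$ in the cap of $j$ is $\ip et/\ip{a_j}t\le(\ln s)/b$. Since $e$ is generic, the priorities within a cap are distinct.
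Let $B_j^0$ consist of the $s$ vectors of highest priority in the cap of $j$, and let
\[
\Gamma_j=\{j'\ne j\colon|P_{B_j^0}a_{j'}|^2>\theta\}.
\]
By~\eqref{eq-anchors}, we have $|\Gamma_j|\le5s/\theta$.

\paragraph{The random process}
Independently for each index $j$, we put $j$ into \emph{pool} $i$ with probability $\rho_i$ for $i=1,\dots,m$, and into no pool with the remaining probability.
For $j$ in pool $i$, let $\Gamma_j^+$ be the set of indices from $\Gamma_j$ that lie in pools $i+1,\dots,m$, and let
\[
\bar w_j=\frac{\omega_i}{\sigma_is}\sum_{j'\in\Gamma_j^+}\mathbf 1_{B^0_{j'}},\qquad \bar A_j=A(B_j^0,\bar w_j).
\]
These objects depend only on the pools. We always have $\bar w_j(S)=O(s)$ and hence $\tr(I-\bar A_j)=O(s)$. Given that $j$ is in pool $i$,
\begin{equation}\label{eq-weight}
\EE\,\bar w_j(S)\le\frac{\omega_i}{\sigma_i}\cdot2\rho_{i+1}\cdot\frac{5s}\theta=\sigma_is .
\end{equation}
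Here and below, the hypotheses of Lemma~\ref{lem-frame} hold because $s$ is large and $D\ge s^2$.

Each index $j$ has a \emph{population} $B_j$, initially $B_j^0$, which can only shrink. We say that $j$ is \emph{dead} if $B_j=\emptyset$.
At the start of round $i$, every index in pools $i,\dots,m$ is either dead or has $|B_j|\ge\varepsilon_is$. The populations in pool $i$ do not change from then on.
Round $i$ has four steps.

\medskip\noindent\emph{Step 1: trimming.}
Every nonempty population in pools $i+1,\dots,m$ is replaced by its $\sigma_is$ vectors of highest priority.

\medskip\noindent\emph{Step 2: selection.}
Let $j$ be an index in pool $i$ that is not dead. We define sets $B_j^0=Q_1\supseteq Q_2\supseteq\cdots$, all containing $B_j$.
For $r=1,\dots,R_i$, let $K=\kappa_{i,r}s$ and $F(Q_r)=A(\emptyset,\frac K{|Q_r|}\mathbf 1_{Q_r})$.
Apply Lemma~\ref{lem-barrier} with $k=K/6$ to the vectors $(v_t)_{t\in Q_r}$ from Lemma~\ref{lem-frame}(a).
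If $B_j$ lies in a member of the resulting family, we take this member as $Q_{r+1}$ and say that $j$ \emph{fails} at $r$. Otherwise $Q_{r+1}=Q_r$.

Each failure halves the set, so $j$ fails at most $\log_2(1/\varepsilon_i)\le R_i/100$ times.
We can therefore fix a nonrandom $r$ at which the expected number of failing indices is at most $\rho_iN/100$. For this $r$, put
\[
K_i=\kappa_{i,r}s\qquad\text{and}\qquad p_i=\frac{\eta}{\rho_iK_i},\qquad\text{so that}\qquad p_i\sigma_is\le\eta2^{-n_i}.
\]
Call $j$ \emph{ready} if it is not dead and does not fail at $r$. For such $j$, let $F_j=F(Q_r)$.
By Lemmas~\ref{lem-barrier} and~\ref{lem-invert}, there is $G_j^0\subseteq B_j$ of size $K_i/120$ such that the vectors $u_x=F_j^{1/2}x/|F_j^{1/2}x|$, $x\in G_j^0$, satisfy $\sum u_xu_x^T\preceq5I$ and their Gram matrix is at least $I/4$.
Let $\tilde G_j$ contain each element of $G_j^0$ independently with probability $\theta/40$.

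Only now do we \emph{select} each index in pool $i$, ready or not, independently with probability $p_i$. Let $\xi_j$ be the indicator that $j$ is selected, and let
\[
E_i=\sum_{j\text{ in pool }i}(\xi_j-p_i)a_j .
\]

\medskip\noindent\emph{Step 3: groups.}
A selected ready index $j$ is \emph{active} if at most $n_i$ indices from $\Gamma_j$ are selected in this round and every $j'\neq j$ selected in this round has $\Delta_{F_j}(a_{j'})\le\theta$.

Let $j$ be active. For $G\subseteq G_j^0$ and a unit vector $a$, the distance from $a$ to $\lin(G)$ is at least the distance from $F_j^{1/2}a$ to $\lin\{u_x\colon x\in G\}$. Thus
\[
|P_Ga|^2\le\Delta_{F_j}(a)+4\sum_{x\in G}\ip{u_x}{F_j^{1/2}a}^2 .
\]
For $G=\tilde G_j$, the last term has mean at most $\theta/2$. So it is at most $\theta$ with probability at least $1/2$, and this is a decreasing event.
We apply this to the at most $n_i$ anchors selected from $\Gamma_j$. By Harris's inequality~\cite{Harris} and the definition of $\Gamma_j$, the event
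\begin{equation}\label{eq-harris}
|P_{\tilde G_j}a_{j'}|^2\le2\theta\quad\text{for all $j'\ne j$ selected in round $i$}
\end{equation}
has probability at least $2^{-n_i}$ over the choice of $\tilde G_j$.
We draw the \emph{group} $G_j$ from the distribution of $\tilde G_j$ conditioned on~\eqref{eq-harris}.
Hence, when bounding the expectation of a nonnegative function of $G_j$ and the selections, we may replace $G_j$ by $\tilde G_j$ at the cost of a factor $2^{n_i}$.
The advantage is that $\tilde G_j$ is independent of the selections in rounds $i,\dots,m$.

Let
\[
w_j=s^{-1/2}\mathbf 1_{B_j}+\frac{\omega_i}{\sigma_is}\sum_{j'\in\Gamma_j^+}\mathbf 1_{B_{j'}},\qquad A_j=A(G_j,w_j),\qquad v_{j,t}=\frac{A_j^{1/2}t}{|A_j^{1/2}t|}\quad(t\notin G_j).
\]
Lemma~\ref{lem-frame}(b) gives $A_j\succeq\bar A_j$. An active index $j$ is \emph{good} if
\begin{enumerate}[(G1)]
\item $|G_j|\ge\theta K_i/10^4$,
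\item $\Delta_{A_j}(a_{j'})\le3\theta$ for all $j'\ne j$ selected in round $i$, and
\item $\Delta_{A_j}(E_l)\le\theta/m^2$ for all $l<i$.
\end{enumerate}

\medskip\noindent\emph{Step 4: cuts.}
For each good $j$, let $V_j=\lin\{v_{j,t}\colon t\notin G_j,\ w_j(t)>0\}$, and note that $1\le\dim V_j=O(s^2)$.
We draw $n_i$ independent standard Gaussian vectors $g$ in $V_j$ and call the pairs $(j,g)$ \emph{cuts}.
A cut $(j,g)$ \emph{deletes}, from every $B_{j'}$ with $j'\in\Gamma_j^+$, all vectors $t\notin G_j$ with $\ip g{v_{j,t}}<0$.

Finally, we empty the population of every index $j'$ in pools $i+1,\dots,m$ such that
\begin{enumerate}[(D1)]
\item $j'\in\Gamma_j$ for more than $n_i$ indices $j$ selected in round $i$, or
\item $j'\notin\Gamma_j$ and $\Delta_{\bar A_j}(a_{j'})>2\theta$ for some $j$ selected in round $i$, or
\item fewer than $\varepsilon_{i+1}s$ vectors are left in $B_{j'}$.
\end{enumerate}
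This completes round $i$. We first check that few indices die.

\begin{lemma}\label{lem-dead}
For every $i'$, the expected number of dead indices in pool $i'$ is at most $\rho_{i'}N/500$.
\end{lemma}
\begin{proof}
Consider a round $i<i'$. In expectation, it selects $\eta N/K_i$ indices.
The expected number of pairs $(j,j')$ with $j$ selected in round $i$ and $j'\in\Gamma_j$ in pool $i'$ is at most $(\eta N/K_i)(5s/\theta)\rho_{i'}\le\rho_{i'}N/(200\kappa_i)$.
So (D1) applies to at most $\rho_{i'}N/(2000m)$ indices of pool $i'$ in expectation.

In (D2), we have $\ip{(P^\perp_{B_j^0}-\bar A_j)a_{j'}}{a_{j'}}>\theta$.
For a given $j$, at most $5\bar w_j(S)/\theta$ indices satisfy this, by Lemma~\ref{lem-frame}(a) and~\eqref{eq-anchors}.
The matrix $\bar A_j$ is independent of the pool of any $j'\notin\Gamma_j\cup\{j\}$.
By~\eqref{eq-weight}, the expected loss is at most $(\eta N/K_i)(5\sigma_is/\theta)\rho_{i'}\le\rho_{i'}N/(2000m)$.

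Now let $j'$ be an index that is not dead and to which (D1) does not apply. At most $n_i^2$ cuts act on $B_{j'}$, so each of its $\sigma_is$ vectors survives with probability at least $\pi_i$.
For a single cut $(j,g)$, the survival events of $t,t'\notin G_j$ have covariance $\frac1{2\pi}\arcsin\ip{v_{j,t}}{v_{j,t'}}$, while vectors of $G_j$ survive surely.
Every vector of $B_{j'}$ has weight at least $\omega_i/|B_{j'}|$. By Lemma~\ref{lem-frame}(a) and the Cauchy--Schwarz inequality, the absolute value of this covariance is therefore at most $\omega_i^{-1/2}$ on average over $t,t'\in B_{j'}$.
The cuts are independent, so the surviving fraction has variance at most $n_i^2\omega_i^{-1/2}$.
By Chebyshev's inequality, it is below $\pi_i/2$ with probability at most $1/(1000m)$.
Summing the three bounds over all rounds proves the lemma.
\end{proof}

Next, we show that every round contributes the same number of points.

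\begin{lemma}\label{lem-good}
There is an absolute constant $c_1>0$ such that, in every round, the expected total size of the groups of good indices is at least $c_1D$.
\end{lemma}
\begin{proof}
Choose $j\in\{1,\dots,N\}$ uniformly at random and condition on $j$ being selected in round $i$.
By (G1), it suffices to show that $j$ is good with probability at least $0.9$, since then the expected total size is at least $0.9\,\eta\theta N/10^4$.
By Lemma~\ref{lem-dead} and the choice of $r$, the index $j$ is ready with probability at least $0.988$.

For $k=\kappa s/6$ with $\kappa\le1$, we have $\binom{s+k}k\le\exp(s\sqrt\kappa)$.
Hence, whatever $B_j$ is, the set $Q_r$ belongs to a nonrandom family of at most $\exp(R_is\sqrt{\kappa_{i,r-1}})=\exp(\rho_iK_i/2)$ sets. For $r=1$, the family has one member.
For each $Q$ in this family, $\tr(I-F(Q))\le K_i$, so at most $5K_i/\theta$ indices $j'\neq j$ have $\Delta_{F(Q)}(a_{j'})>\theta$.
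By Chernoff's bound, more than $10\rho_iK_i/\theta$ of them lie in pool $i$ with probability at most $\exp(-\rho_iK_i)$.
With probability $1-o(1)$, this happens for no $Q$ in the family.
In that case, some $j'\ne j$ with $\Delta_{F_j}(a_{j'})>\theta$ is selected in round $i$ with probability at most $10\eta/\theta=0.01$.
The expected number of indices from $\Gamma_j$ selected in round $i$ is at most $1/(200\kappa_i)\le n_i/1000$.
Altogether, $j$ is active with probability at least $0.97$.

The size of $\tilde G_j$ is binomial with mean $\theta K_i/4800$, so (G1) fails with probability $o(1)$.

If (G2) fails, then~\eqref{eq-harris} shows that the sum of $\xi_{j'}\ip{(P^\perp_{G_j}-A_j)a_{j'}}{a_{j'}}$ over $j'\ne j$ in pool $i$ exceeds $\theta$.
With $\tilde G_j$ in place of $G_j$, this sum has mean at most $5p_i\EE w_j(S)\le5p_i(\sigma_is+\sqrt s)$.
So (G2) fails with probability at most $5\eta/\theta+o(1)\le0.01$.

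For $l<i$, let $B_j^l$ be the population of $j$ after Step~1 of round $l$, and let $A'=A(B_j^l,\bar w_j)$.
Then $A_j\succeq A'$, the matrix $A'$ is determined before the selection in round $l$, and $\EE\tr(I-A')\le2\sigma_ls$ by~\eqref{eq-weight}.
Since the terms of $E_l$ are independent and centered, $\EE\Delta_{A'}(E_l)\le10p_l\sigma_ls\le10\eta2^{-n_l}$.
So (G3) fails with probability at most $m^32^{-10m}\cdot10\eta/\theta\le0.01$.
\end{proof}

\paragraph{Supporting hyperplanes}
After all rounds, put $E=E_1+\dots+E_m$ and $p=\max_ip_i=O(1/s)$. Given the pools, the terms of $E$ are independent and centered.

For $t\in S$, let $J_t=\{j\colon|\ip{a_j}t|>\gamma\}$, so that $|J_t|\le5/\gamma^2$. Let $Z_t$ be the contribution of the indices outside $J_t$ to $\ip Et$.
By~\eqref{eq-anchors}, we have $\EE Z_t^2\le5p$ and $\EE Z_t^4\le5p\gamma^2+75p^2$.
We call $t$ \emph{regular} if
\begin{itemize}
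\item no index of $J_t$ is selected and $|Z_t|\le b/4$, or
\item exactly one $j\in J_t$ is selected, $|Z_t|\le\gamma$, and $\ip{a_j}t\notin[b-4\gamma,b)$.
\end{itemize}
By these moment bounds and~\eqref{eq-rim}, the expected number of vectors that are not regular is
\begin{equation}\label{eq-irregular}
O\big(M(p\gamma^2+p^2\gamma^{-4}+p\gamma)\big)=o(D).
\end{equation}
Since $p|J_t|\le\gamma$, a regular vector $t\in S_0$ satisfies
\begin{equation}\label{eq-regular}
\ip Et\ge b-2\gamma\quad\text{if and only if $t$ lies in the cap of a selected index.}
\end{equation}

Let $E^j$ be the sum $E$ with the terms of the indices from $\Gamma_j^+\cup\{j\}$ omitted, and let $\nu=s^{-0.1}$. With every cut $(j,g)$ we associate the linear function
\[
f(t)=\ip{A_jE^j}t+\nu\ip g{A_j^{1/2}t}.
\]
It vanishes on $G_j$, and almost surely it is not identically zero.
An \emph{error} of the cut $(j,g)$ is
\begin{enumerate}[(a)]
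\item a vector $t\notin G_j$ for which $f(t)$ and $\ip g{v_{j,t}}$ have different signs and which, when $w_j$ was defined, belonged to $B_j$ or to $B_{j'}$ for some $j'\in\Gamma_j^+$ that is eventually selected, or
\item a regular vector $x$ with $f(x)<0$ that lies in $B^0_{j''}$ for some good $j''\notin\Gamma_j^+\cup\{j\}$.
\end{enumerate}

\begin{lemma}\label{lem-errors}
The expected total number of errors of all cuts is $o(D)$.
\end{lemma}
\begin{proof}
In expectation, $O(D/s)$ indices are selected, and each has $O(1)$ cuts.
We thus condition on the pools and on $j$ being selected in round $i$, and show that a cut of $j$ has $o(s)$ errors in expectation. If $j$ is not good, we count zero errors.

We start with type~(a). Put $y=A_j^{1/2}E^j$. The sign of $f(t)$ is the sign of $\ip y{v_{j,t}}+\nu\ip g{v_{j,t}}$. An error therefore has $|\ip g{v_{j,t}}|\le\nu$ or $|\ip y{v_{j,t}}|>\nu^2$.
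The first possibility accounts for $O(\nu)(s+p|\Gamma_j|s)=o(s)$ vectors in expectation.
For the second one, Lemma~\ref{lem-frame}(a) gives
\[
\sum_{t\notin G_j}w_j(t)\ip y{v_{j,t}}^2=\ip{(A_j-A_j^2)E^j}{E^j}\le\Delta_{\bar A_j}(E^j),
\]
and the right side has mean at most $5p\tr(I-\bar A_j)=O(1)$.
So, in expectation, $|\ip y{v_{j,t}}|>\nu^2$ holds for $O(s^{1/2}\nu^{-4})=o(s)$ vectors $t\in B_j$, and for $O(s\nu^{-4})$ pairs $(j',t)$ with $j'\in\Gamma_j^+$ and $t\in B_{j'}$.
This set of pairs is independent of the selections in $\Gamma_j^+$. Hence only $O(\nu^{-4})=o(s)$ of the pairs have $j'$ selected, in expectation.

Now consider $x$ and $j''$ as in~(b). We have
\[
f(x)=\ip Ex-\ip{E-E^j}x-\ip{(I-A_j)E^j}x+\nu\ip g{A_j^{1/2}x},
\]
and $\ip Ex\ge b-2\gamma$ by~\eqref{eq-regular}.
Split $E^j$ into three parts: the sum $E_1+\dots+E_{i-1}$, the term of $j''$ if $j''$ lies in one of the pools $i,\dots,m$, and the rest $Y$.
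The image of the first part under $I-A_j$ has norm at most $\sqrt\theta$ by (G3).
The image of the second part has norm at most $\sqrt{3\theta}$. This follows from (G2) if $j''$ is in pool $i$, and otherwise from the fact that (D2) did not apply to $j''$.
Since $3\sqrt\theta\le b/2$, the inequality $f(x)<0$ forces one of
\[
|\ip{E-E^j}x|,\qquad|\ip Y{(I-A_j)x}|,\qquad\nu|\ip g{A_j^{1/2}x}|
\]
to exceed $b/10$.

Given that $j''$ is selected, the second moments of the first two quantities are at most
\[
\ip{a_j}x^2+p\sum_{j'\in\Gamma_j^+}\ip{a_{j'}}x^2\qquad\text{and}\qquad2^{n_i}\cdot5p\,\Delta_{\bar A_j}(x).
\]
For the second bound, we replaced $G_j$ by $\tilde G_j$, which makes $A_j$ independent of $Y$, and used~\eqref{eq-anchors}.
We multiply by the probability that $j''$ is selected, which is at most $p$, and sum over all pairs $(j'',x)$ with $x\in B^0_{j''}$.
Each $x$ occurs in $O(1)$ pairs, so~\eqref{eq-iso} bounds the result by $O(ps^{1.1}(1+ps))=o(s)$.

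Finally, given $A_j$ and $V_j$, the variable $\ip g{A_j^{1/2}x}$ is a centered Gaussian with some variance $q_x\le1$, and $\sum_{x\in S}q_x\le2s^{1.1}\dim V_j=O(s^{3.1})$.
By Markov's inequality for the $40$th moment, the third quantity exceeds $b/10$ with probability $O(\nu^{40}q_x)$. The sum of these probabilities is $O(s^{-0.9})$.
\end{proof}

\paragraph{The hole}
Let $T$ be the set of regular vectors $x$ that lie in the group of a good index and satisfy $f(x)\ge0$ for all cuts.

Every $x\in T$ lies on a hyperplane $f=0$ that has $T$ on one side. The vectors of $S$ on this hyperplane are linearly independent, so $x\notin\cone(T\setminus\{x\})$. Thus $T$ is in convex position.

Suppose that $x\in G_{j''}$ is regular, $j''$ is good, and $f(x)<0$ for some cut $(j,g)$. Then $x\notin G_j$, so $j''\ne j$.
If $j''\in\Gamma_j^+$, then $x$ was not deleted by this cut, and it is an error of type~(a). Otherwise it is an error of type~(b).
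Each vector lies in $O(1)$ groups, and a regular one lies in at most one. By Lemma~\ref{lem-good}, Lemma~\ref{lem-errors}, and~\eqref{eq-irregular},
\[
\EE|T|\ge c_1mD-o(D).
\]

It remains to bound the number $z$ of vectors $y\in S$ in the interior of $\cone(T)$.
Such a $y$ has $f(y)>0$ for all cuts.
It is a nonnegative combination of $T$ with coefficients summing to at least $1$, so $\ip ey\ge1$ and $\ip Ey\ge b-2\gamma$.
Apart from $D+o(D)$ vectors in expectation, $y$ is a regular vector of $S_0$. By~\eqref{eq-regular}, it then lies in the cap of a selected index $j$.

If $j$ is good, let $\Theta$ be the lowest priority in $B_j$. Otherwise let $\Theta=2(\ln s)/b$.
We claim that $\ip{e-\Theta a_j}x\ge0$ for all $x\in T$.
This is clear if $j$ is good and $x\in G_j$. Any other $x\in T$ is regular and lies in the cap of another selected index, so $|\ip{a_j}x|\le\gamma$ and $\ip{e-\Theta a_j}x\ge1-\Theta\gamma>0$.

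It follows that the priority of $y$ is at least $\Theta$.
Hence $j$ is good, $y\in B_j^0$, and $y$ was never removed from $B_j$ by trimming.
If $y$ was deleted from $B_j$ by a cut, then it is an error of type~(a).
Otherwise $y\in B_j\setminus G_j$, and either $y$ is an error of type~(a), or $\ip g{v_{j,y}}>0$ for all cuts $(j,g)$ of $j$.
The expected number of vectors of the last kind is at most $\sum_{i=1}^m(\eta N/K_i)\,s\,2^{-n_i}\le D$.

Altogether, $\EE z\le3D$. Some outcome of the process therefore satisfies $|T|\ge c_1m(z+D)/5$, and Lemma~\ref{lem-clean} gives a hole with at least $c_1md/20$ points.
As $c_1$ does not depend on $m$, the proof of Theorem~\ref{thm:main} is complete.\qed

\section{Proofs of Corollaries~\ref{cor:packing} and~\ref{cor:counting}}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:packing}]
We may assume that $C'$ is an integer.
Parallel hyperplanes in a generic direction cut off $\lfloor n/(C'd)\rfloor\ge n/(2C'd)$ disjoint slabs with $C'd$ points each.
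By Theorem~\ref{thm:main}, every slab contains a hole with at least $Cd$ points, and this is also a hole in the whole set. We can take $\alpha=C/(2C')$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:counting}]
Let $d'=\lceil\varepsilon d\rceil$ and $k'=k-(d-d')$, so that $d'+1\le k'\le(C/\varepsilon)d'$.
For large $d$, Theorem~\ref{thm:main} and the slabs from the previous proof give $f_{d',k'}(n)=\Omega(n)$.
By projecting from a point, Bukh, Chao, and Holzman~\cite[Section~3]{BCH} proved the inequality
\[
f_{q+1,\ell+1}(n+1)\ge\frac{n+1}{\ell+1}\,f_{q,\ell}(\lceil n/2\rceil)
\]
for $\ell$-holes in any dimension $q$.
Applying it $d-d'$ times yields $f_{d,k}(n)=\Omega(n^{d-d'+1})$, and $d-d'+1\ge(1-\varepsilon)d$.
\end{proof}

\end{document}
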